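\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mbf}[1]{{\mathbf #1}}
\newcommand{\dn}{\partial_{\mathbf n}}

\begin{document}

\title{Twisting a chaotic billiard without heating:\\
a special deformation that changes the shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Translations, rotations and dilations of a chaotic cavity cause no dissipation in the limit of slow driving. Barnett, Cohen and Heller conjectured that no other deformation has this property. We give a counterexample. The cavity is bounded by two concentric circles and two logarithmic spirals, and we prove that it is ergodic with a positive Lyapunov exponent. The deformation is a twist that changes the corner angles. Its generalized force is the time derivative of the cubed angular momentum, up to a constant factor, so the friction coefficient is exactly zero. An exact identity for the matrix elements gives the corresponding quasi-orthogonality of the eigenstates on the boundary.
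\end{abstract}

\maketitle

A gas of independent particles in a chaotic cavity normally absorbs energy when the walls move. Rigid motions are exceptions, as is known from the theory of one-body dissipation in nuclei \cite{wall}. Barnett, Cohen and Heller \cite{bch} found that dilations are exceptions too. They obtained a low-frequency response $\omega^4$ for dilations and translations, and $\omega^2$ for rotations. All of these `special' deformations preserve the shape of the cavity, and it is natural to think that this is why they are special. Here we show that a chaotic cavity can also change its shape without friction.

Consider a particle of unit mass and speed in a hard-walled cavity, whose walls are displaced by $x\mbf D(\mbf r)$. The force conjugate to the parameter $x$ is the train of impulses ${\cal F}(t)=-\mbf D\cdot\dot{\mbf p}$, evaluated along a trajectory of the undeformed cavity. Its mean is subtracted if the volume changes. Let $\tilde C(\omega)$ be its power spectrum. In linear response the friction coefficient is proportional to the zero-frequency intensity
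\begin{equation}
\nu=\lim_{t\to\infty}\frac1t\Big\langle\Big(\int_0^t{\cal F}\,dt'\Big)^2\Big\rangle ,
\end{equation}
where the average is microcanonical. A deformation is called \emph{special} if $\nu=0$ \cite{bch2}. Quantum mechanically we have real normalized Dirichlet eigenstates $\psi_n$ with wavenumbers $k_n\approx k$, and the deformation is represented by the matrix
\begin{equation}\label{M}
M_{nm}=\frac1{2k^2}\oint \dn\psi_n\,\dn\psi_m\,(\mbf n\cdot\mbf D)\,d\mbf s ,
\end{equation}
with $\mbf n$ the outward normal.

Work since Ref.~\cite{bch} has strengthened its conclusions without enlarging its list. For dilations, Barnett \cite{barnett} proved that $M_{nm}$ vanishes at least quadratically in $k_n-k_m$ off the diagonal, in any Lipschitz domain. This quasi-orthogonality underlies the numerical method of Vergini and Saraceno \cite{vs}. Barnett and Hassell \cite{bh} obtained a uniform bound on whole windows of boundary functions. In Sec.~5 of Ref.~\cite{bch2}, Barnett, Cohen and Heller conjectured that \emph{every} special deformation is a combination of translations, rotations and a dilation. Their setting is a globally chaotic cavity, meaning one with no mixed phase space. Their improved wall formula estimates $\nu$ after projecting out these components.

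Our purpose is to disprove this conjecture. In polar coordinates $(r,\phi)$ take the C-shaped cavity
\begin{equation}\label{cavity}
a<r<1,\qquad |\phi|<\phi_c(r)\equiv 3.1+\frac{\ln r}{\sqrt3},
\end{equation}
with any $0.99\le a<1$ \cite{note1}. Its two end walls, which we call \emph{caps}, are logarithmic spirals at angle $\beta=\pi/6$ to the radial direction. The outer corners have angle $\pi/3$ and the inner ones $2\pi/3$. The deformation is the twist $\phi\mapsto\phi+xr^2$, that is,
\begin{equation}\label{twist}
\mbf D=r^2\,\hat{\mbf z}\times\mbf r .
\end{equation}
We shall prove three statements.

(i) The billiard flow in (\ref{cavity}) is ergodic and has a positive Lyapunov exponent.

(ii) The normal displacement $\mbf n\cdot\mbf D$ is not that of any combination of translations, rotations and dilations. Nevertheless $|\int_0^t{\cal F}\,dt'|\le 8/3$ for all times and all trajectories, so $\nu=0$.

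(iii) Restrict $M$ to the $N\geq1$ levels with $|k_n-k|\le\kappa$, where $\kappa\le1$ and $k\geq2$. This block is the sum of a matrix of norm at most $[8/3+O(1/k)]\kappa$ and a matrix of rank at most two with bounded norm. In particular
\begin{equation}\label{HS}
\frac1N\sum_{n,m}|M_{nm}|^2\le C\Big(\kappa^2+\frac1N\Big),
\end{equation}
where $C$ depends only on $a$. The random-wave estimate \cite{bch}, $|M_{nm}|^2\sim1/k$ with $N\sim k\kappa$, would make the left side of order $\kappa$.

The example is also of interest for the length spectrum. The integral of ${\cal F}$ around a periodic orbit is the first variation of its length. By (ii), applied to many repetitions of the orbit, all these variations vanish. On a closed surface of negative curvature this would force the deformation to be trivial \cite{gk}. De Simoi, Kaloshin and Wei \cite{dkw} asked for an analog of spectral rigidity in hyperbolic billiards, and Shi \cite{shi} recently proved an infinitesimal version for symmetric deformations of the arcs of a long stadium. Our example shows that hyperbolicity and ergodicity do not imply rigidity of the linearized problem.

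We begin with (ii). Let $\theta$ be the direction of motion, and define
\begin{equation}
\chi=\theta-\phi,\qquad L=r\sin\chi,\qquad q=r\cos\chi .
\end{equation}
Thus $L$ is the angular momentum, and ${\cal F}=-r^2\dot L$. Neither free flight nor a reflection at a circle changes $L$. At the right cap, $\phi=\phi_c(r)$, a particle arriving at angle $\alpha\in(0,\pi)$ to the wall has $\chi_-=\beta+\alpha$ before the collision and $\chi_+=\beta-\alpha$ after it. Hence $L_++L_-=r\cos\alpha$ and $L_+L_-=r^2(\frac14-\sin^2\alpha)$. The angle drops out of the combination
\begin{equation}
L_+^2+L_+L_-+L_-^2=\tfrac34r^2 .
\end{equation}
The same holds at the left cap by mirror symmetry. Multiplying by $L_+-L_-$ gives
\begin{equation}\label{cob}
{\cal F}(t)=\frac{d{\cal G}}{dt},\qquad {\cal G}=-\tfrac43L^3 .
\end{equation}
Since $|L|\le1$, the bound in (ii) follows. Writing ${\cal F}$ as a total derivative is the device of Ref.~\cite{bch}. The new feature is that ${\cal G}$ is cubic in the momentum, so it does not generate a motion of the plane.

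To see that the twist is not a disguised similarity, suppose that $\lambda\mbf r+\mbf e+\Omega\,\hat{\mbf z}\times\mbf r$ has the same normal component. That component vanishes on the outer arc, which forces $\lambda=0$ and $\mbf e=0$. On a cap we would then need $\Omega=r^2$ at every point, which is impossible. This proves (ii).

Next we show that the motion is chaotic. A trajectory alternates between \emph{crossings}, which lead from one cap to the other at constant $L$, and \emph{visits}, which run from the first to the last of its consecutive collisions with one cap. Circular guides have been used to produce hyperbolicity by Bunimovich and Del Magno \cite{track}. Here the instability comes from the strong shear of a crossing, followed by the kick that $L$ receives at a cap.

We label straight segments by $(\theta,L)$. The invariant measure is then $d\theta\,dL$. Put $q_o=\sqrt{1-L^2}$ and $q_i=\sqrt{a^2-L^2}$, and define a weight $w\le1$ by
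\begin{equation}
w=q_i\ \ (|L|\le a),\qquad w=q_o/4\ \ (|L|>a).
\end{equation}
In Appendix A we prove that a crossing with $|L|\neq a$ acts on small displacements as a shear,
\begin{equation}\label{shear}
\delta\theta\mapsto\delta\theta+\sigma\,\delta L,\qquad w|\sigma|\geq9 .
\end{equation}
We also prove that the displacements before ($-$) and after ($+$) a visit are related by
\begin{equation}\label{visit}
\begin{aligned}
\delta\theta_-&=A\,\delta L_--b\,\delta L_+,\\
\delta\theta_+&=B\,\delta L_++b\,\delta L_-,
\end{aligned}
\end{equation}
with
\begin{equation}\label{bounds}
w_-|A|\le2,\quad w_+|B|\le2,\quad 0<|b|\le1.35 .
\end{equation}

These estimates give an invariant cone field, as in Wojtkowski's method \cite{woj}. Write $s=\delta\theta/\delta L$. Call a displacement at the start of a crossing a \emph{u-vector} if $\delta L\neq0$ and $w|s|\le4$. By (\ref{shear}) it ends the crossing with $w|s|\geq5$. The first of Eqs.~(\ref{visit}) gives $|b\,\delta L_+|\geq3|\delta L_-|$. Together with the second, this yields
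\begin{equation}\label{cone}
|\delta L_+|\geq2|\delta L_-|,\qquad w_+|s_+|<3 .
\end{equation}
So u-vectors are mapped to u-vectors and are expanded.

It follows that the preimage of any other nonzero vector is again not a u-vector. Such a vector has $\delta L_+=0$ or $w_+|s_+|>4$, and the second of Eqs.~(\ref{visit}) gives
\begin{equation}\label{back}
\delta L_-\neq0,\qquad |\delta L_-|\geq1.4\,|\delta L_+| .
\end{equation}

Every trajectory with $L\ne0$ reaches a cap. By the ergodic theorem, almost every trajectory therefore makes crossings at a positive rate, and (\ref{cone}) makes its Lyapunov exponent positive. In particular there are no regular islands. Appendix B shows that there is only one ergodic component, which completes the proof of (i).

We now turn to (iii). In the conformal coordinates $(\phi,\xi)$, with $\xi=\ln r$, the cavity is a trapezoid whose sides make multiples of $\pi/3$ with the $\phi$ axis. The wave equation becomes $(\partial_\phi^2+\partial_\xi^2)\psi_m=-k_m^2r^2\psi_m$. Consider the operator
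\begin{equation}
R={\rm Re}\,(\partial_\phi+i\partial_\xi)^3=4\partial_\phi^3-3\partial_\phi(\partial_\phi^2+\partial_\xi^2),
\end{equation}
which is familiar from the equilateral triangle. Rotation by $\pi/3$ only changes its sign. On each side it therefore equals $\pm(\partial_\parallel^3-3\partial_\parallel\partial_\perp^2)$, in terms of derivatives along and across that side. Both $\psi_m$ and $\partial_\parallel^2\psi_m$ vanish along the side, and by the wave equation so does $\partial_\perp^2\psi_m$. Thus $R\psi_m=0$ there. Since $r^2\partial_\phi=\mbf D\cdot\nabla$, we find on all four walls
\begin{equation}\label{trace}
\partial_\phi^3\psi_m=-\tfrac34k_m^2\,(\mbf n\cdot\mbf D)\,\dn\psi_m .
\end{equation}

The function $\Psi=\partial_\phi^3\psi_m$ solves the same Helmholtz equation as $\psi_m$. We apply Green's theorem to $\Psi$ and $\psi_n$, after cutting out small discs at the corners. Let $(\rho,\vartheta)$ be polar coordinates about a corner of the trapezoid. The standard corner expansion \cite{corner} gives $\psi_n=O(\rho^2)$ at the outer corners, and
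\begin{equation}
\psi_n=c_n^\pm\rho^{3/2}\sin(3\vartheta/2)+O(\rho^2)
\end{equation}
at the right ($+$) and left ($-$) inner corners, with $\vartheta$ measured from the inner wall. The $j$th derivatives of the remainders are $O(\rho^{2-j})$, so they contribute nothing as the discs shrink.

At the inner corners $\Psi$ has leading term $\mp\frac38c_m^\pm\rho^{-3/2}\sin(3\vartheta/2)$. The small arcs therefore contribute $\pm\frac{3\pi}8c_n^\pm c_m^\pm$ to $\oint(\Psi\,\dn\psi_n-\psi_n\dn\Psi)\,d\mbf s$. Using (\ref{trace}) on the walls we obtain the exact identity
\begin{equation}\label{exact}
\begin{split}
\tfrac32k^2k_m^2M_{nm}={}&(k_n^2-k_m^2)\,Y_{nm}\\
&+\tfrac{3\pi}8\,(c_n^+c_m^+-c_n^-c_m^-),
\end{split}
\end{equation}
where $Y_{nm}=\int\psi_n\Psi\,d\mbf r=-\int\partial_\phi\psi_n\,\partial_\phi^2\psi_m\,d\mbf r$. The first term is the quantum version of (\ref{cob}). The second describes diffraction by the two inner corners.

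Let $\psi$ be a normalized combination of states in the window. Then $\|\partial_\phi\psi\|\le\|\nabla\psi\|\le k+1$. In a convex polygon with Dirichlet conditions, each second derivative is bounded in $L^2$ by the Laplacian \cite{corner}. Applying this to the trapezoid, and using $r\le1$, gives $\|\partial_\phi^2\psi\|\le\|\nabla^2\psi\|\le(k+1)^2$. Hence $\|Y\|\le(k+1)^3$ on the window. The numbers $k_n^2$ lie in an interval of length $4k\kappa$, so the commutator $(k_n^2-k_m^2)Y_{nm}$ has norm at most $4k\kappa\|Y\|$. Its contribution to $M$ has norm at most
\begin{equation}
\frac{8\kappa}3\,\frac{(k+1)^3}{k(k-1)^2}.
\end{equation}

The contribution of the corners has rank at most two. To bound it we use Theorem 1.3 of Ref.~\cite{bh}: in a piecewise smooth Lipschitz domain, any such $\psi$ obeys $\oint|\dn\psi|^2d\mbf s\le Ck^2$. Thus the whole block of $M$ has bounded norm, and by subtraction so has its corner part. The sum of the squared entries of a matrix is at most its rank times its squared norm. Applying this to each part gives (\ref{HS}) and proves (iii).

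We close with the driven cavity. Equation (\ref{cob}) gives $\tilde C(\omega)=\omega^2\tilde C_{\cal G}(\omega)$, where the spectrum $\tilde C_{\cal G}$ of ${\cal G}$ has finite total weight. The weight of $\tilde C$ at frequencies below $\omega$ is therefore $o(\omega^2)$, whereas for white noise it is proportional to $\omega$. The twist thus belongs with the rotations among the non-heating deformations \cite{note2}. The improved wall formula, with only the similarities projected out, predicts a positive friction coefficient for it, while the true value is zero.

Our statements concern first order in $x$, as does the conjecture. We do not claim a finite isospectral family. Like the stadium studied in Ref.~\cite{bch}, the cavity has a zero-measure family of marginally stable bouncing-ball orbits, namely the radial ones. The narrower question for cavities in which all correlations decay exponentially \cite{thesis} is not decided here, nor is the question in three or more dimensions.

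\medskip
\emph{Appendix A:} Here we prove (\ref{shear})--(\ref{bounds}) and locate the singularities of the motion. By mirror symmetry it suffices to treat the right cap.

Consider first a crossing. A reflection at the outer circle adds $\pi-2\arcsin L$ to $\theta$, and one at the inner circle adds $2\arcsin(L/a)-\pi$. With $N_o$ and $N_i$ such reflections,
\begin{equation}
\sigma=2N_i/q_i-2N_o/q_o ,
\end{equation}
where the first term is absent if $|L|>a$. The crossing sweeps a polar angle of at least $2\phi_c(a)>6.18$. We use only that this angle exceeds $6.1$. The angle $\Phi$ swept in one radial period is largest at $|L|=a$, so $\Phi\le2\arccos a<0.284$.

If $|L|>a$, then $(N_o+1)\Phi\geq6.1$. Hence $N_o\geq20$ and $w|\sigma|\geq10$. If $|L|<a$, then $N_o\le N_i+1$ and $N_i\Phi\geq5.8$, while
\begin{equation}
\Phi=2|L|\int_{q_i}^{q_o}\frac{dq}{r^2}\le\frac{2|L|(q_o-q_i)}{a^2}.
\end{equation}
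Since $2|L|q_i\le2|L|q_o\le1$, we get
\begin{equation}
\sigma\geq\frac{a^2N_i\Phi-2|L|q_i}{|L|q_oq_i}\geq\frac{2(5.6-1)}{q_i}.
\end{equation}
This proves (\ref{shear}).

Next we classify the visits. A particle leaves the cap with $-5\beta<\chi<\beta$, and hence with $L<1/2$. In flight $|\chi|$ does not increase, and
\begin{equation}\label{away}
\frac d{dt}\,[\phi_c(r)-\phi]=\frac2{\sqrt3\,r}\sin(\beta-\chi).
\end{equation}
So its next collision is with a circle. If $L<-1/2$, then (\ref{away}) stays positive until the other cap is reached. If $|L|\le1/2$, reflections alternate between the circles. A particle that reaches the inner wall has $\phi<\phi_c(a)$ and therefore $L<0$, so it cannot come back. A return is thus possible only on the inward leg that follows a single outer reflection.

Suppose that this happens, with angular momentum $\ell$ between two cap collisions at radii $r_1$ and $r_2$. Define acute angles by $\sin\gamma_0=\ell$ and $\sin\gamma_j=\ell/r_j$ for $j=1,2$. The particle leaves with $\chi=\gamma_1$ and returns with $\chi=\pi-\gamma_2$. Both the change in $\phi$ and $r_2-r_1$ have the sign of $\ell$. It follows that
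\begin{equation}\label{order}
-\beta<\gamma_2\le\gamma_1<\beta .
\end{equation}
After the second collision $\chi=\gamma_2-4\beta$, which points inward, so there is no third. With $\epsilon=\beta-\gamma_2$, the outgoing state has
\begin{equation}\label{out}
|L_+|=r_2\cos\epsilon,\qquad |q_+|=r_2\sin\epsilon .
\end{equation}

For a single collision we have $\delta\theta_\pm=\delta\xi/\sqrt3\mp\delta\alpha$ and $\delta L_\pm=L_\pm\delta\xi\mp q_\pm\delta\alpha$. Eliminating $\delta\xi$ and $\delta\alpha$ gives (\ref{visit}) with
\begin{equation}\label{single}
A=\frac{4q_-}{3r^2},\qquad B=\frac{4q_+}{3r^2},\qquad b=\frac{4\sin\alpha}{3r}.
\end{equation}
All three are bounded in magnitude by $4/(3a)<1.35$, so (\ref{bounds}) holds.

For a double visit, attach the labels 1 and 2 to the coefficients (\ref{single}). Including the outer reflection and eliminating $\delta\ell$ gives (\ref{visit}) with
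\begin{equation}\label{double}
A=A_1+\frac{b_1^2}Q,\quad B=B_2-\frac{b_2^2}Q,\quad b=-\frac{b_1b_2}Q,
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{4\cos\gamma_1}{3r_1}+\frac{4\cos\gamma_2}{3r_2}-\frac2{\cos\gamma_0}.
\end{equation}
The function $\sqrt{r^2-\ell^2}/r^2$ decreases for $r^2>2\ell^2$, so $\cos\gamma_j/r_j\geq\cos\gamma_0$. Using also $|\ell|\le|\sin\gamma_2|$, we obtain
\begin{equation}\label{Q0}
Q\geq\frac{8(\frac14-\ell^2)}{3\cos\gamma_0}\geq Q_0\equiv\tfrac83\sin\epsilon\,\sin(\beta+\gamma_2).
\end{equation}
Now $\sin\alpha_2=\sin(\beta+\gamma_2)$, and $\sin\alpha_1=\sin(\beta-\gamma_1)\le\sin\epsilon$ by (\ref{order}). Hence $0<|b|\le2/(3a^2)$, and
\begin{equation}\label{b2}
b_2^2/Q_0\le0.59/|q_+| .
\end{equation}

We claim that $|q_+|\geq w_+$. For $|L_+|\le a$ this follows from $r_2\geq a$. For $|L_+|>a$, Eq.~(\ref{out}) gives $\epsilon<0.142$, and hence $\sin\gamma_2>1/3$. The polar angle swept between the two collisions is
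\begin{equation}
\gamma_1+\gamma_2-2\gamma_0=\frac1{\sqrt3}\ln\frac{r_2}{r_1}=\frac1{\sqrt3}\int_{\gamma_2}^{\gamma_1}\cot\gamma\,d\gamma .
\end{equation}
Subtracting $\gamma_1-\gamma_2$ and using $\gamma_1\le\beta$, we find
\begin{equation}
\gamma_2-\gamma_0=\int_{\gamma_2}^{\gamma_1}\frac{\sin(\beta-\gamma)}{\sqrt3\,\sin\gamma}\,d\gamma\le\sqrt3\,(1-\cos\epsilon).
\end{equation}
Since $r_2=\sin\gamma_0/\sin\gamma_2$, we have $1-r_2\le3(\gamma_2-\gamma_0)\le5.2\sin^2\epsilon$. Thus $1-L_+^2\le11.4\sin^2\epsilon\le16q_+^2$, which proves the claim.

Equations (\ref{double}) and (\ref{b2}) now give $w_+|B|\le1.35+0.59<2$. The bound on $A$ is the same statement for the time-reversed visit. This completes the proof of (\ref{bounds}).

We now describe the section used in Appendix B. Let $\Sigma$ be the open set of states that leave an interior point of a cap, not tangentially, and begin a crossing. At fixed $\theta$ we have $dL/d\xi=-2r\sin\alpha/\sqrt3\neq0$, so $(\theta,L)$ are coordinates on the part of $\Sigma$ belonging to each cap.

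Each of these two parts is connected. Indeed, at a given point of the cap all directions $-5\beta<\chi<-\beta$ belong to $\Sigma$. For the remaining directions, the polar angle at which the inward leg passes any given radius increases with $L$. So the allowed directions form one interval.

Let $T$ take the start of a crossing to the start of the next. It is an area-preserving diffeomorphism from $\Sigma\setminus S^+$ to $\Sigma\setminus S^-$. The relatively closed sets $S^\pm$ consist of the states whose next or previous step meets a corner or a tangency. We need the following alignment property \cite{lw}: \emph{each of $S^\pm$ lies on countably many smooth arcs, whose tangents are u-vectors for $S^-$ and are not u-vectors for $S^+$.}

To check it, note that the lines through a fixed point have $s=1/q$, with $q$ evaluated at that point. The same holds for the tangents to a cap, at the point of tangency. Tracing a point of $S^-$ backward, we first meet one of three singularities.

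(a) The ray came from the inner corner of the same cap, or grazed that cap, and then made one outer reflection. The calculation for a double visit applies, with $\gamma_1=\beta$ now allowed. The first term of (\ref{Q}) is replaced by $1/(r_1\cos\gamma_1)\geq1/\cos\gamma_0$, which gives a quantity $Q'\geq Q_0/2$. The arc has $s=B_2-b_2^2/Q'$, so $w|s|\le1.35+1.18<3$.

(b) The previous crossing had $|L|=a$. Then $\delta L_-=0$ along the arc, and (\ref{visit}) gives $s=B$.

(c) The previous crossing started at a corner, where $|q|\geq w$, or at a tangency, where $|q|=r\cos\beta>0.85$. It thus started with $w|s|<1.2$, and (\ref{cone}) applies.

For $S^+$, the lines $|L|=a$ have $\delta L=0$. The other arcs are the time reverses of (a) and (c), and have $w|s|<3$ at the end of the crossing. By (\ref{shear}) they have $w|s|>6$ at its start. This proves the alignment property. In particular the two families of arcs meet transversally, so $S^+\cap S^-$ is countable.

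\medskip
\emph{Appendix B:} Here we prove that $T$, and hence the flow, is ergodic. Let $g$ be the time average under $T$ of a Lipschitz function on $\Sigma$, and let $U=\{g>c\}$ for a constant $c$. It suffices to show that every such invariant set has zero or full measure. We first use Hopf's argument to show that the derivative $\partial_\theta1_U$ of its indicator function is a finite measure. We then show that the boundary of $U$ has zero length.

We use Pesin theory in the form proved by Katok and Strelcyn \cite{ks}. In a planar billiard bounded by finitely many analytic arcs, with nonzero exponents almost everywhere, almost every point has a stable and an unstable manifold. These consist of the points whose orbits approach it exponentially in the future and in the past, respectively \cite{note3}. Both families are absolutely continuous. That is, sliding along them between transversal curves preserves sets of zero length, and a set of zero area meets almost every manifold in zero length.

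Take $X\in\Sigma$ and $X'=X+(h,0)\in\Sigma$, with $0<h<0.05$. Join the past of $X$ to the future of $X'$. Number the crossings by $j\in\mathbb Z$, with the join at the start of crossing $0$, and let visit $j$ precede crossing $j$. The initial and final directions of each crossing satisfy
\begin{equation}\label{match}
\theta_j^{\rm fin}=\theta_j^{\rm in}+f_j(L_j)+\eta\,\delta_{j0}
\end{equation}
with $\eta=h$. Here $f_j$ is the total deflection by the circles, so $f_j'=\sigma_j$.

We remove the defect by decreasing $\eta$ to zero, as in the continuation of orbits of twist maps \cite{amb}. We keep the numbers of reflections fixed, freeze $L_{\pm J}$ for some large $J$, and impose (\ref{match}) for $|j|<J$. Since $b\ne0$, each visit is locally determined by its two angular momenta. With a dot for $d/d\eta$, Eqs.~(\ref{visit}) and (\ref{match}) give
\begin{equation}
\begin{split}
(\sigma_j+B_j-A_{j+1})\dot L_j&+b_j\dot L_{j-1}\\
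&+b_{j+1}\dot L_{j+1}=-\delta_{j0}.
\end{split}
\end{equation}
The diagonal coefficient has magnitude at least $5/w_j$. This includes $j=0$, where the angle swept still exceeds $6.1$. The off-diagonal ones are at most $1.35$, so the system is uniquely solvable.

Let $K$ be the maximum of $2^{|j|}|\dot L_j|/w_j$. The equation at the maximizing index gives $5K\le1.35\cdot\frac52K+1$, so $K<1$. By (\ref{visit}) and (\ref{bounds}), the first and last segments of crossing $j$ then move in the $(\theta,L)$ plane with speed less than $5\cdot2^{-|j|}$.

The continuation can stop only if one of these segments reaches the boundary of $\Sigma$, an arc of type (a), a line $|L|=a$, or the time reverse of one of these. These are finitely many bounded subanalytic curves. They have finite length, so their $\varepsilon$-neighborhood has area $O(\varepsilon)$. Discard those $X$ for which, for some $j$, one of the two segments of crossing $j$ starts within $6h\,2^{-|j|}$ of these curves. By invariance of area, the discarded set has area at most $C'h$, with $C'$ independent of $h$.

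For almost every other $X$ the continuation reaches $\eta=0$ for all $J$. A subsequential limit $J\to\infty$ gives a true nonsingular orbit, through a point $Z$. It approaches the orbit of $X$ exponentially in the past, and that of $X'$ in the future. So the backward time average at $Z$ equals that at $X$, and the forward average at $Z$ equals that at $X'$.

Forward and backward averages agree almost everywhere. For almost every $X$ they therefore agree on its unstable manifold, except on a set of zero length. By (\ref{cone}) and (\ref{back}), unstable directions are u-vectors and stable directions are not, so the manifolds cross transversally at $Z$. Stable directions are also transverse to the lines of constant $L$, since $T$ maps a vector with $\delta L=0$ to a u-vector. Absolute continuity then shows that, for almost every $h$, the point $Z$ avoids the exceptional set. Hence $g(X)=g(X')$ for almost every pair $(X,h)$ that was not discarded. For almost every $h$ we thus have
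\begin{equation}
\int|1_U(X')-1_U(X)|\,d\theta\,dL\le C'h ,
\end{equation}
where the integral runs over $X,X'\in\Sigma$. Letting $h\to0$ shows that $\partial_\theta1_U$ is a measure on $\Sigma$ of total variation at most $C'$.

Because $b\neq0$, both $T$ and $T^{-1}$ carry the direction $\partial_\theta$ to a transverse direction. Since $U$ is invariant, near any point outside $S^+\cap S^-$ the derivatives of $1_U$ along two independent smooth vector fields are measures. So $U$ has locally finite perimeter in the open set $\Sigma_0=\Sigma\setminus(S^+\cap S^-)$.

By the structure theorems of De Giorgi and Federer \cite{afp}, $\nabla1_U$ equals the unit normal times arc length on a rectifiable set $\Gamma\subset\Sigma_0$. Up to zero length, $\Gamma$ is the set where the density of $U$ is neither 0 nor 1. It is therefore preserved by $T^{\pm1}$ away from $S^\pm$. Moreover,
\begin{equation}\label{finite}
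\int_\Gamma|dL|=|\partial_\theta1_U|(\Sigma_0)\le C'.
\end{equation}

Split $\Gamma$ into the part $\Gamma_u$ where the tangent is a u-vector, and the rest $\Gamma_s$. Two rectifiable sets have the same tangent at almost every common point. By the alignment property, $\Gamma_u\cap S^+$ and $\Gamma_s\cap S^-$ thus have zero length.

Up to zero length, $T$ therefore maps $\Gamma_u$ injectively into itself, and by (\ref{cone}) it at least doubles $\int|dL|$. In view of (\ref{finite}) this integral vanishes on $\Gamma_u$. As u-vectors have $\delta L\ne0$, the set $\Gamma_u$ has zero length.

Likewise $T^{-1}$ maps $\Gamma_s$ into itself, and (\ref{back}) forces $\int_{\Gamma_s}|dL|=0$. But (\ref{back}) also gives $\delta L\neq0$ along $T^{-1}\Gamma_s$. So $T^{-1}\Gamma_s$ has zero length, and hence so has $\Gamma_s$.

We conclude that $\nabla1_U=0$ in $\Sigma_0$. Removing a countable set does not disconnect a planar domain, so $1_U$ is constant almost everywhere on each of the two parts of $\Sigma$. The map $T$ exchanges these parts, so the two constants agree. This proves ergodicity.

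\begin{thebibliography}{99}
\bibitem{note1} The numbers $3.1$ and $0.99$ are chosen for convenience. The restriction on $a$ is needed only for (i).
\bibitem{note2} A pointwise law $\tilde C\propto\omega^2$ needs in addition a finite nonzero limit of $\tilde C_{\cal G}$ at zero frequency. This is the white-noise assumption made for rotations in Ref.~\cite{bch}. We neither prove nor use it.
\bibitem{note3} It makes no difference whether time is counted in crossings or in collisions. A typical orbit makes $O(j)$ collisions in $j$ crossings, and approaches the singularities more slowly than any exponential.
\end{thebibliography}

\end{document}
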